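\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbH}{\mathbb H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\p}{\mathfrak p}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\lap}{\triangle}

\begin{document}
\title[Exceptional exponents]
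{Exceptional Exponents for Compact Quotients of $\SO(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lattice $\G$ in a semisimple group $G$, let $E(\G\bs G)$ be the
set of integrability exponents of the non-tempered representations in
$L^2(\G\bs G)$. Arthur's conjectures make this set finite for
congruence lattices. Kelmer and Sarnak showed that it can be infinite
when $G$ has a compact factor, and left open whether it is finite in
all other cases. We show that it is not. For every $n\geq4$ there is a
cocompact lattice in $\SO(n,1)$ whose exponents are dense in an
interval, and for $n\geq 6$ the interval can be all of
$[2,\frac{n-1}{2}]$. For a natural class of lattices we show that
finiteness of $E(\G\bs G)$ forces $\G$ to be arithmetic.
\end{abstract}
\maketitle

\section*{Introduction}
The subject of this paper is the set of exponents with which
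temperedness can fail on a single locally symmetric space. We begin
with the setting and with what is known. Suppose that $\G$ is a lattice
in a connected semisimple Lie group $G$, noncompact and of finite
center. The exponent $p(\pi)$ of an irreducible unitary representation
is the infimum of those $p\geq2$ for which its $K$-finite matrix
coefficients lie in $L^p(G)$. Following Kelmer and Sarnak \cite{KS},
write $E(\G\bs G)$ for the set of values $p(\pi)>2$ taken on the
infinite dimensional $\pi$ weakly contained in $L^2(\G\bs G)$.

Most of the literature concerns the top of this set. It is bounded when
$\G$ is irreducible and $G$ has no compact factors. This is the strong
spectral gap, which was made effective in \cite{KS} for products of
$\mathrm{PSL}(2,\bbR)$. For more recent results on spectral gaps see
\cite{BDGG} in higher rank and \cite{EO,KKS} for hyperbolic manifolds.

For congruence lattices one expects much more than a bound. There may
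be infinitely many non-tempered $\pi$, but Arthur's conjectures confine
their exponents to a finite list. For congruence hyperbolic manifolds a
large part of this purity is a theorem of Bergeron and Clozel
\cite{BC}. Kelmer and Sarnak proved that finiteness fails for certain
lattices in $\SL(2,\bbR)\times\SU(2)$. Their proof deforms the
projection of $\G$ to the compact factor. They left open whether
$E(\G\bs G)$ must be finite when $G$ has no compact factors, and we know
of no later progress on this question.

We answer it in the negative. From now on $G=\SO_0(n,1)$ and all
lattices are cocompact. The non-tempered representations with a
$K$-fixed vector correspond to small eigenvalues of the Laplacian, so
there are finitely many of them. The others have $p(\pi)\leq n-1$. Hence
$E(\G\bs G)$ is finite for $n=2,3$, and in general it can accumulate
only in $[2,n-1]$.

\begin{thm}\label{t:top}
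For every $n\geq4$ and $\epsilon>0$ there is a torsion free cocompact
lattice $\G\subset\SO_0(n,1)$ such that the closure of $E(\G\bs G)$
contains a nonempty open subinterval of $(n-1-\epsilon,n-1)$.
\end{thm}

So both the restriction on $n$ and the bound $n-1$ are sharp. In higher
dimensions one lattice can fill a long interval.

\begin{thm}\label{t:full}
For every $n\geq6$ there is a torsion free cocompact lattice
$\G\subset\SO_0(n,1)$ such that the closure of $E(\G\bs G)$ contains
$[2,\frac{n-1}{2}]$.
\end{thm}

Our third result is a partial converse to purity. Let $L\subset\bbR$ be
a totally real number field, and let $f$ be a quadratic form over $L$
of signature $(n,1)$ whose other conjugates are positive definite. A
lattice of $G$ contained in $\SO(f,L)$ is quasi-arithmetic in the sense
of Vinberg. It is arithmetic if its entries have bounded denominators.

\begin{thm}\label{t:arith}
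Let $n\geq4$ and let $\G\subset\SO(f,L)$ be a cocompact lattice in $G$.
Assume that $\G\cap\SO(f,\calO_L)$ contains a convex cocompact subgroup
of critical exponent at least $\frac{n+1}{2}$. If $E(\G\bs G)$ is
finite, then $\G$ is arithmetic.
\end{thm}

\begin{rem}
The group of a closed totally geodesic hypersurface has critical
exponent $n-2$. So for $n\geq5$ the assumption holds as soon as one
such group is integral. In particular, all the closed non-arithmetic
manifolds of Belolipetsky and Thomson \cite{BT} of dimension $n\geq5$
have infinitely many exceptional exponents.
\end{rem}

\begin{rem}
Our examples are not arithmetic, and we do not decide whether an
arithmetic lattice can have infinitely many exponents. Nor do we
address the other problem on compact factors discussed in \cite{KS},
namely whether every irreducible lattice in $\SL(2,\bbR)\times\SU(2)$
has a strong spectral gap.
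\end{rem}

All three theorems rest on the following principle. For a hyperplane
$P\subset\bbH^n$ let $\G_P$ be its stabilizer in $\G$. It is essential
that $\G_P\bs P$ is allowed to have infinite volume.

\begin{thm}\label{t:transfer}
Let $\G\subset G$ be a cocompact lattice, let $P$ be any hyperplane,
and let $\frac{n-1}{2}<s<n-2$. If $s(n-2-s)$ lies in the spectrum of the
Laplacian on $L^2(\G_P\bs P)$, then $\frac{n-1}{n-1-s}$ lies in the
closure of $E(\G\bs G)$.
\end{thm}

Theorem \ref{t:transfer} resembles the induction principle of Burger,
Li and Sarnak \cite{BLS}. They approximate an induced representation by
passing to congruence covers of growing level. Here the lattice is
fixed and arbitrary, and what grows is the $K$-type. The endpoint
$s=n-2$, for a closed embedded hypersurface, corresponds to Millson's
classes in $H^1$ with coefficients in harmonic polynomials \cite{Mi}.

The proofs go as follows. Let $H$ be the stabilizer of $P$ in $G$ and
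$\sigma_s$ its complementary series. We write down explicit vectors in
$\ind_H^G\sigma_s$ which are non-tempered and have spin $k$, and show
that they stay concentrated as $k\to\infty$. We truncate them and sum
over $\G$. Translates belonging to different hyperplanes become
orthogonal in the limit, so only $\G_P$ contributes to the spectral
measure. This proves Theorem \ref{t:transfer}.

It remains to find hyperplanes with a large spectrum. If
$\G\subset\SO(f,L)$ is unbounded at a prime $\p$, then the rational
hyperplanes together detect the action of $\G$ on the $\p$-adic
isotropic cone. Dilations of the cone commute with $\G$, and this
supplies the continuous parameter for Theorems \ref{t:top} and
\ref{t:arith}. This step adapts the restriction principle of Burger and
Sarnak \cite{BS}. For other work on stabilizers of geodesic subspaces
and their critical exponents see \cite{So,CE}. For Theorem \ref{t:full}
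we build a manifold containing geodesic submanifolds of codimension two
whose normal holonomy has infinite order. A hyperplane through such a
submanifold sees an infinite cyclic cover of it, which has band
spectrum.

\section{Background and Notation}
Throughout, $n\geq4$ and Laplacians are nonnegative. We use the
hyperboloid model $\bbH^n\subset\bbR^{n,1}$, with base point $o$ fixed
by $K=\SO(n)$. Put
\[\rho=\frac{n-1}{2},\qquad p_s=\frac{n-1}{n-1-s}.\]

\subsection{Unitary representations}
The principal series $I(\mu,s)$ of $G$ is indexed by an irreducible
representation $\mu$ of $\SO(n-1)$ and a complex number $s$. An
irreducible unitary representation $\pi$ is of one of the following
kinds (see \cite{Hi,Kn}).
\begin{enumerate}
\item A constituent of $I(\mu,s)$ with $\Re(s)=\rho$.
\item The Langlands quotient of $I(\mu,s)$ with $\rho<s\leq n-1$. Then
$p(\pi)=p_s$, and $s\leq n-2$ unless $\mu$ is trivial. For trivial
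$\mu$ we write $\pi=\pi_s$.
\item A discrete series. Then $n$ is even, and the highest weight of
every $K$-type of $\pi$ has nonzero last coordinate.
\end{enumerate}

\subsection{Fields of spin $k$}
Let $\calH_k$ be the representation of $K$ on harmonic polynomials of
degree $k$. A field of spin $k$ is a section of the associated bundle,
that is, a trace free symmetric $k$-tensor. We also regard it as an
$\calH_k$-valued function on $G$. Normalize the Casimir operator
$\Omega$ to be $-\lap$ on functions on $\bbH^n$. For any unitary
representation $\pi$ of $G$, consider on $(\pi\otimes\calH_k)^K$ the
self-adjoint operator
\[A_k=k(k+n-3)-\Omega .\]
On fields of spin $k$ it equals $\nabla^*\nabla-k$.

\begin{lem}\label{l:A}
We have $A_k\geq0$ in every unitary representation. If $2k\geq\rho^2$
and $A_k$ has an eigenvalue $s(n-1-s)$ on $\G\bs\bbH^n$ with $s>\rho$,
then $p_s\in E(\G\bs G)$.
\end{lem}
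\begin{proof}
An irreducible $\pi$ containing $\calH_k$ is of the first or second
kind, with some parameter $s'$. By Frobenius reciprocity $\mu$ is the
space of harmonic polynomials of a degree $j\leq k$. So $A_k$ acts by
\[s'(n-1-s')+k(k+n-3)-j(j+n-3)\geq0 .\]
If $2k\geq\rho^2$, this is less than $\rho^2$ only when $j=k$ and $\pi$
is of the second kind.
\end{proof}

By a test function we mean $h(\lambda)=g(\sqrt\lambda)$, where $g$ is
even and $\hat g\in C_c^\infty(\bbR)$. The wave equation for $A_k$
propagates at unit speed. So $h(A_k)$ is given, in every unitary
representation, by convolution with a kernel whose support lies in a
compact set \emph{independent of $k$}. By Lemma \ref{l:A}, the norms of
$h(A_k)$ and $A_kh(A_k)$ are also bounded independently of $k$.

\subsection{Hyperplanes}
Fix a unit vector $e\perp o$ and let $P_0=\bbH^n\cap e^\perp$. Its
stabilizer $H=\{g\in G:ge=\pm e\}$ is the full isometry group of $P_0$.
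For $\frac{n-2}{2}<s<n-2$, the complementary series $\sigma_s$ of $H$
acts on functions on the positive light cone of $e^\perp$ which are
homogeneous of degree $-s$. Restrict such a function $\phi$ to the
sphere $\{o+\omega:\omega\in S^{n-2}\}$ and expand it in spherical
harmonics $\phi_l$. The invariant norm is
\begin{equation}\label{e:norm}
\norm{\phi}^2=\sum_{l\geq0}c_l\norm{\phi_l}^2_{L^2(S^{n-2})},\qquad
c_l=\frac{(n-2-s)_l}{(s)_l}\asymp(1+l)^{n-2-2s}.
\end{equation}
Let $v_0$ be the spherical unit vector. It has Laplace eigenvalue
$s(n-2-s)$. For a discrete subgroup $\Lambda\subset H$, this number is
in the spectrum of $\Lambda\bs P_0$ exactly when $\sigma_s$ is weakly
contained in $L^2(\Lambda\bs H)$. In that case
$\pr{\sigma_s(y)v_0}{v_0}$ is a locally uniform limit of matrix
coefficients $\pr{y\psi}{\psi}$ with $\psi\in C_c(\Lambda\bs H)$.

We also need the theorem of Speh and Venkataramana
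\cite[Theorem 1]{SV} that
\begin{equation}\label{e:SV}
\sigma_{s-1}\subset\pi_s|_H\qquad\text{for }\rho+1<s<n-1 .
\end{equation}
The projection onto this summand is restriction of functions to the
smaller light cone, so it is equivariant for both components of $H$.

\section{Proof of Theorem \ref{t:transfer}}
After conjugating $\G$ we may take $P=P_0$. Fix $\rho<s<n-2$ and put
$\nu=s-\rho>0$ and $\lambda=s(n-1-s)$. In this section $k$ is even.

\subsection{Eigenvectors in the induced representation}
The space $(\ind_H^G\sigma_s\otimes\calH_k)^K$ consists of the
$H$-equivariant fields of spin $k$ on $\bbH^n$ with values in
$\sigma_s$. With $z_r=o\cosh r+e\sinh r$ and a suitable choice of Haar
measures, its norm is
\[\norm{F}^2=\int_0^\infty\norm{F(z_r)}^2\cosh^{n-1}r\,dr .\]

Let $z\in\bbH^n$ and let $\xi\perp e$ be a positive null vector. Then
\[w=e-\frac{\pr{z}{e}}{\pr{z}{\xi}}\,\xi\]
is a unit vector orthogonal to $z$ and $\xi$. Average the tensor
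$(w+iu)^{\otimes k}$ over the unit vectors $u\in\{z,\xi,e\}^\perp$, and
scale the result to have length one. This gives a trace free tensor
$Z_k(z,\xi)$ at $z$. Define
\[F_k(z)(\xi)=|\pr{z}{\xi}|^{-s}Z_k(z,\xi).\]
Since $k$ is even, $Z_k$ does not change when $e$ is replaced by $-e$.
So $F_k$ is $H$-equivariant.

We claim that $A_kF_k=\lambda F_k$. Fix $\xi$ and move it to infinity
in the upper half space, with height $y$. In the standard orthonormal
frame, $F_k(\cdot)(\xi)$ is $y^s$ times a constant horizontal trace
free tensor $Z$. Covariant differentiation of a constant tensor along
the $i$-th horizontal vector is the infinitesimal rotation $R_i$ in the
plane of that vector and the vertical. The operator $-\sum R_i^2$ is the
difference of the Casimir operators of $\SO(n)$ and $\SO(n-1)$, so it
acts on $Z$ by $k(k+n-2)-k(k+n-3)=k$. Hence
$\nabla^*\nabla(y^sZ)=(\lambda+k)y^sZ$, as claimed.

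\begin{prop}\label{p:tight}
We have $0<\norm{F_k}<\infty$. Given $\epsilon>0$, there is $l_0$ with
the following property. Let $F_k'$ be obtained from $F_k$ by discarding
the region $r>1$ and the harmonics of degree $l>l_0$ in $F_k(z_r)$.
Then $\norm{F_k-F_k'}\leq\epsilon\norm{F_k}$ for all large $k$.
\end{prop}
\begin{proof}
Put $x=\tanh r$. For $z=z_r$ and $\xi=o+\omega$ we have
\[|\pr{z}{\xi}|=\cosh r,\qquad w=\sqrt{1-x^2}\,\partial_r+x\omega .\]
Under the group $\SO(n-1)$ fixing $\partial_r$, the space $\calH_k$ is
the sum of the harmonics of degrees $l=0,\ldots,k$. Let $d_{k,l}(x)$ be
the length of the $l$-th component of $Z_k$. As a function of $\omega$,
this component is a spherical harmonic of degree $l$. So \eqref{e:norm}
gives
\[\norm{F_k}^2=\sum_{l=0}^k m_{k,l},\qquad
m_{k,l}=c_l\int_0^1 d_{k,l}(x)^2(1-x^2)^{\nu-1}dx,\]
with $c_l\asymp(1+l)^{-1-2\nu}$. In Appendix \ref{s:app} we prove that
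\begin{equation}\label{e:binom}
d_{k,l}(x)^2\ll\binom{2k}{k+l}
\Big(\frac{1+x}{2}\Big)^{k+l}\Big(\frac{1-x}{2}\Big)^{k-l},
\end{equation}
and that the two sides are comparable when $l=0$. The beta integral now
yields
\[m_{k,0}\asymp k^{-1},\qquad
m_{k,l}\ll(1+l)^{-1-2\nu}\,k^{-\nu}(k-l+1)^{\nu-1}.\]
Splitting the sum at $l=k/2$, we find
\[\sum_{l>l_0}m_{k,l}\ll k^{-1}(l_0^{-2\nu}+k^{-2\nu}).\]
Finally, for fixed $l$ the range $x>\tanh1$ contributes an amount
exponentially small in $k$, by \eqref{e:binom}.
\end{proof}

For a compactly supported $L^2$ function $a:G\to\calH_k$ put
\[Ta(g)=\int_H\sigma_s(y^{-1})v_0\otimes a(yg)\,dy .\]
The map $T$ takes values in $\ind_H^G\sigma_s\otimes\calH_k$ and
commutes with right translations. Unfolding gives
\begin{equation}\label{e:T}
\pr{Tb}{Ta}=\int_H\pr{\sigma_s(y^{-1})v_0}{v_0}\,
\pr{b(y\,\cdot)}{a}_{L^2(G)}\,dy .
\end{equation}

\begin{cor}\label{c:ak}
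Given $\epsilon>0$, there are fields $a_k$ of spin $k$ on $\bbH^n$,
bounded in $L^2$ and supported in one compact set, such that $Ta_k$ is
within $2\epsilon$ of $F_k/\norm{F_k}$ for all large $k$.
\end{cor}
\begin{proof}
Let $C\subset G$ be the compact set of those $g$ with $go=z_r$ for some
$0\leq r\leq1$. Choose a Borel set $B\subset C$ of representatives for
$H\bs HC$, and give it the measure of $H\bs G$. Let $v_1,\ldots,v_N$ be
an orthonormal basis of the harmonics of degree at most $l_0$ in
$\sigma_s$. The function $F_k'$ vanishes off $HC$, and on $B$
\[F_k'/\norm{F_k}=\sum_i v_i\otimes\phi_{i,k},\qquad
\sum_i\norm{\phi_{i,k}}^2\leq1 .\]
Since $v_0$ is cyclic, there are $f_i\in C_c(H)$ such that
$\int f_i(y)\sigma_s(y^{-1})v_0\,dy$ is within $\epsilon/N$ of $v_i$.
Put $a_k(yb)=\sum_i f_i(y)\phi_{i,k}(b)$ for $y\in H$ and $b\in B$, and
put $a_k=0$ elsewhere. This function satisfies the required estimates.
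Averaging it over $K$ on the right makes it a field of spin $k$. The
averaging is an orthogonal projection which commutes with $T$ and fixes
$F_k$, so the estimates persist.
\end{proof}

\subsection{Different hyperplanes do not interact}
For $f\in C_c(H)$ write $f*a=\int_Hf(y)a(y^{-1}\cdot)\,dy$.

\begin{lem}\label{l:orth}
Let $H'\neq H$ be a conjugate of $H$, and let $f\in C_c(H)$ and
$f'\in C_c(H')$. Let $a_k,b_k$ be fields of spin $k$ on $\bbH^n$ such
that $a_k$, $b_k$ and $A_kb_k$ are bounded in $L^2$. Then
$\pr{f'*b_k}{f*a_k}\to0$.
\end{lem}
\begin{proof}
For $\phi\in C_c^\infty(G)$ the sequence
\[k(k+n-3)\,\phi*b_k=\phi*(A_kb_k)+(\Omega\phi)*b_k\]
is bounded. By density, $\phi*b_k\to0$ for every $\phi\in L^1(G)$.

We may convolve $f$ and $f'$ on the left with approximate identities,
and absorb the original functions into $a_k$ and $b_k$. So assume that
$f$ and $f'$ are supported in the identity components. Let $D$ be left
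convolution by $f^**f'$. It is enough to show that $Db_k\to0$.

The Lie algebra of $H$ is a maximal subalgebra, so the identity
components of $H$ and $H'$ generate $G$. Hence the multiplication map
from a long enough alternating product of them to $G$ has full rank at
some point. Being analytic, it has full rank almost everywhere. So for
some $j$ the operator $(D^*D)^j$ is convolution by an element of
$L^1(G)$, and $(D^*D)^jb_k\to0$. By the spectral theorem and H\"older's
inequality, $Db_k\to0$.
\end{proof}

\subsection{Summing over $\G$}
Fix $\delta>0$. As in the proof of \cite[Theorem 1]{KS}, we detect
spectrum by a test function which is positive only near $\lambda$. Take
\[h(x)=\big(\delta^2-(x-\lambda)^2\big)h_0(x)^2,\]
where $h_0$ is a real test function, scaled so that $h(\lambda)=1$.
Choose $a_k$ by Corollary \ref{c:ak} and put $b_k=h(A_k)a_k$. If
$\epsilon$ is small in terms of $\sup_{x\geq0}|h(x)|$, then for large
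$k$
\[\pr{Tb_k}{Ta_k}=\pr{h(A_k)Ta_k}{Ta_k}\geq\tfrac12 .\]

The functions $y\mapsto\pr{b_k(y\,\cdot)}{a_k}$ are uniformly bounded
and supported in one compact subset of $H$. So by \eqref{e:T} and the
hypothesis of the theorem there is $\psi\in C_c(\G_P\bs H)$,
independent of $k$, such that for large $k$
\begin{equation}\label{e:diag}
\int_H\pr{y^{-1}\psi}{\psi}\,\pr{b_k(y\,\cdot)}{a_k}\,dy\geq\tfrac14 .
\end{equation}
Write $\psi=\sum_{\gamma\in\G_P}f(\gamma\,\cdot)$ with $f\in C_c(H)$,
and define a field of spin $k$ on $\G\bs\bbH^n$ by
\[U_k=\sum_{\gamma\in\G}(f*a_k)(\gamma\,\cdot).\]
Then
\[\pr{h(A_k)U_k}{U_k}
=\sum_{\gamma\in\G}\pr{(f*b_k)(\gamma\,\cdot)}{f*a_k}_{L^2(G)}.\]
Only a finite set of $\gamma$ contributes, and it does not depend on
$k$. The terms with $\gamma\in\G_P$ add up to the left side of
\eqref{e:diag}. Each other term tends to zero, by Lemma \ref{l:orth}
with $H'=\gamma^{-1}H\gamma$. So the sum is positive for large $k$, and
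$A_k$ has an eigenvalue on $\G\bs\bbH^n$ within $\delta$ of $\lambda$.
Since $\delta$ was arbitrary, Lemma \ref{l:A} completes the proof.\qed

\section{Proof of Theorem \ref{t:arith}}
Let $\G\subset\SO(f,L)$ be a non-arithmetic cocompact lattice, and let
$V=L^{n+1}$. Let $S$ be the set of finite places at which $\G$ is
unbounded. It is finite because $\G$ is finitely generated. The group
$\G$ preserves a lattice $\calL\subset V$ over the ring of
$S$-integers. In particular $S$ is not empty. Put
\[V_\infty=V\otimes_\bbQ\bbR,\qquad V_S=\prod_{\p\in S}V\otimes_LL_\p .\]

\subsection{Reduction to the isotropic cone}
Let $\calC\subset V_S$ be the set of vectors all of whose components
are nonzero and isotropic. It is nonempty since $n+1\geq5$. We give it
the invariant measure $dv/df$. Consider the $\G$-invariant functions
$\Phi(z,v)$ on $\bbH^n\times\calC$ which are even in $v$ and square
integrable modulo $\G$. Let $\calS(\G)$ be the spectrum on this space of
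the Laplacian in $z$.

\begin{prop}\label{p:cone}
If $\rho+1<s<n-1$ and $s(n-1-s)\in\calS(\G)$, then $p_{s-1}$ lies in
the closure of $E(\G\bs G)$.
\end{prop}
\begin{proof}
By hypothesis $\pi_s$ is weakly contained in
$\ind_\G^GL^2(\calC/\pm)$. The representation $L^2(\calC/\pm)$ of $\G$
is weakly contained in $L^2(V_S/\pm)$. To see this, extend a function in
$C_c(\calC)$ continuously to a neighborhood, multiply by the indicator
of the invariant set $\{|f(v)|_\p\leq\epsilon,\ \p\in S\}$, normalize,
and let $\epsilon\to0$. So by \eqref{e:SV}, $\sigma_{s-1}$ is weakly
contained in the restriction to $H$ of
\[\Pi=L^2\big(\G\bs(G\times V_S/\pm)\big).\]

Suppose that $v\in V_\infty$ and that $f(v)$ is totally positive. Let
$P_v$ be the hyperplane orthogonal to the component of $v$ in
$\bbR^{n,1}$. Let $G_v=\{g:gP_0=P_v\}$. This is a coset of $H$, and we
give it the Haar measure of $H$. For a positive integer $N$ prime to $S$
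put
\[X_N=\{(g,\pm v):v\in N^{-1}\calL,\ f(v)\text{ totally positive},\
g\in G_v\}.\]
The stabilizer of $\pm v$ in $\G$ is $\G_{P_v}$. So $\G\bs X_N$ is a
disjoint union of $H$-orbits, whose quotients by $H\cap K$ are the
spaces $\G_{P_v}\bs P_v$. We claim that $\Pi|_H$ is weakly contained in
$\bigoplus_NL^2(\G\bs X_N)$. Given this, $(s-1)(n-1-s)$ is a limit of
spectral values of spaces $\G_P\bs P$, and Theorem \ref{t:transfer}
finishes the proof.

Choose $\kappa\in C_c(G)$ with $\sum_\gamma\kappa(\gamma g)=1$. Choose
a nonzero real $\chi\in C_c(L\otimes_\bbQ\bbR)$ supported on totally
positive elements. Given $\Phi\in C_c(\G\bs(G\times V_S/\pm))$, consider
the function $\chi(f(v))\Phi(g,v)$ on $\G\bs X_N$. Its matrix
coefficient at $y\in H$ is $\frac12\sum_{v\in N^{-1}\calL}\Psi_y(v)$,
where
\[\Psi_y(v_\infty,v_S)=\chi(f(v_\infty))^2\int_{G_{v_\infty}}
\kappa(g)\Phi(gy,v_S)\overline{\Phi(g,v_S)}\,dg .\]
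The function $\Psi_y$ is continuous on $V_\infty\times V_S$. It has
compact support because $f$ is definite at the other real places.

Now $\calL$ is a lattice in $V_\infty\times V_S$ with dense projection
to $V_S$, and $N$ is a unit at $S$. So the sums are Riemann sums. After
division by $N^{\dim V_\infty}$ they converge, locally uniformly in $y$,
to a fixed positive multiple of $\int\Psi_y$. The functional
\[u\mapsto\int_{V_\infty}\chi(f(v))^2\int_{G_v}u(g)\,dg\,dv\]
on $C_c(G)$ is left invariant, so it is a Haar measure. Hence
$\int\Psi_y$ is a fixed positive multiple of $\pr{\Pi(y)\Phi}{\Phi}$,
which proves the claim.
\end{proof}

\subsection{Ground states}
For the rest of this section assume that $\G\cap\SO(f,\calO_L)$ is
infinite.

\begin{lem}\label{l:erg}
The group $\G$ acts ergodically on $\calC$.
\end{lem}
\begin{proof}
First, $\G$ is Zariski dense in the restriction of scalars of $\SO(f)$
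to $\bbQ$. Indeed, by the Borel density theorem the real Lie algebra of
the Zariski closure projects onto $\mathfrak{so}(n,1)$. The other
factors are compact, so it contains $\mathfrak{so}(n,1)$. Being defined
over $\bbQ$, it contains the other factors too.

Let $\overline\G$ be the closure of $\G$ in
$\prod_{\p\in S}\SO(f,L_\p)$. Take an open subgroup $U=\prod_pU_p$ of
this product, with $U_p$ a pro-$p$ group for each rational prime $p$
below $S$. Then $\overline\G\cap U$ is the product of its $p$-parts.
The Lie algebra of each $p$-part is normalized by $\G$, so it is an
ideal in $\bigoplus_{\p|p,\,\p\in S}\mathfrak{so}(f,L_\p)$. The group
$\G\cap U$ is infinite and injects into every factor. So this ideal has
nonzero projection to every simple summand, and $\overline\G$ is open.

Let $G_\p^+\subset\SO(f,L_\p)$ be the kernel of the spinor norm. An open
unbounded subgroup of $\SO(f,L_\p)$ contains $G_\p^+$ \cite{Pr}, and so
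does a noncentral subgroup normalized by $G_\p^+$ \cite{Ti}. Apply the
first fact to the projection of $\overline\G$, and the second to
$\overline\G\cap\SO(f,L_\p)$. We get
$\overline\G\supset\prod G_\p^+$.

By Witt's theorem $\SO(f,L_\p)$ is transitive on nonzero isotropic
vectors. The stabilizer contains the special orthogonal group of a form
in $n-1\geq3$ variables, on which the spinor norm is onto. So
$\overline\G$ is transitive on $\calC$, and $\G$ is ergodic.
\end{proof}

\begin{lem}\label{l:phase}
Let $\Phi\neq0$ be a measurable $\G$-invariant function on
$\bbH^n\times\calC$. Suppose that for almost every $v$, both
$\Phi(\cdot,v)$ and $|\Phi(\cdot,v)|$ satisfy $\lap u=\lambda u$. Then
$\Phi$ is a constant multiple of an almost everywhere positive function.
\end{lem}
\begin{proof}
Put $u=\Phi(\cdot,v)$. By the maximum principle $|u|$ is either zero or
everywhere positive. In the second case, computing $\lap|u|^2$ in two
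ways gives $|\nabla u|=|\nabla|u||$, so $u/|u|$ is constant. Thus
$\Phi/|\Phi|$, read as $0$ where $\Phi$ vanishes, is a $\G$-invariant
function of $v$ alone. It is constant by Lemma \ref{l:erg}.
\end{proof}

Passing from $\Phi$ to $|\Phi|$ preserves the norm and does not
increase the energy $\int|\nabla\Phi|^2$. We use this in the next
argument, which follows \cite[Section 2.2]{KS} with dilations in place
of deck transformations.

\begin{prop}\label{p:noteig}
The bottom $\lambda_0$ of $\calS(\G)$ is not an eigenvalue. Hence it is
not an isolated point of $\calS(\G)$.
\end{prop}
\begin{proof}
If $\Phi$ is an eigenfunction for $\lambda_0$, then so is $|\Phi|$. By
Lemma \ref{l:phase} no two such eigenfunctions are orthogonal, so the
eigenspace is a line. The unitarily normalized dilations of $\calC$
preserve this line. But dilation by a uniformizer has no eigenvector in
$L^2$, since its powers tend weakly to zero.
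\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arith}]
Suppose that $\G$ is not arithmetic. Let $\Lambda$ be the given
subgroup and $\delta\geq\rho+1$ its critical exponent. There is a
positive eigenfunction $\phi\in L^2(\Lambda\bs\bbH^n)$ with eigenvalue
$\delta(n-1-\delta)\leq\rho^2-1$, see \cite{Su}. Let
$\calC_0\subset\calC$ be the set of vectors whose components are
primitive and integral. It is compact, open and $\Lambda$-invariant.
Following Herz's majorization argument, put
\[\Phi(z,v)=\Big(\sum_{\gamma\in\Lambda\bs\G}
\phi(\gamma z)^2\,1_{\calC_0}(\gamma v)\Big)^{1/2}.\]
Unfolding and the Cauchy--Schwarz inequality give
\[\norm{\Phi}^2=\mathrm{vol}(\calC_0)\norm{\phi}^2,\qquad
\norm{\nabla\Phi}^2\leq\mathrm{vol}(\calC_0)\norm{\nabla\phi}^2 .\]
So $\lambda_0\leq\rho^2-1$. Equality would make $\Phi$ an eigenfunction
for $\lambda_0$, so the inequality is strict. By Proposition
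\ref{p:noteig}, $\calS(\G)$ has infinitely many points in
$(0,\rho^2-1)$. Each of them is $s(n-1-s)$ with $\rho+1<s<n-1$. By
Proposition \ref{p:cone}, $E(\G\bs G)$ is infinite.
\end{proof}

\section{Proof of Theorem \ref{t:top}}\label{s:top}
\subsection{Construction of the lattice}
We use the doubling construction of Agol and Belolipetsky--Thomson
\cite{BT}, but with hyperplanes that are far apart. Take
\[L=\bbQ(\sqrt2),\qquad f=x_1^2+\cdots+x_n^2-\sqrt2\,x_{n+1}^2 .\]
The prime $3$ is inert in $L$. Let $\G(q)$ be the principal congruence
subgroup of level $q$ in $G\cap\SO(f,\calO_L)$. These lattices are
cocompact, and by Burger and Sarnak \cite{BS} their first positive
eigenvalues satisfy
\begin{equation}\label{e:BS}
\lambda_1(\G(q)\bs\bbH^n)\geq\frac{2n-3}{4}>1 .
\end{equation}

Fix a large $R$. Let $v_1=(1,0,\ldots,0)$, and take $v_2$ in the
$\G(3)$-orbit of $(1,1,1,0,\ldots,0)$. Then $f(v_2)=3$ and
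$\pr{v_1}{v_2}\equiv1\pmod3$. By Zariski density $\pr{v_1}{v_2}$ takes
infinitely many values on the orbit. These are integers of $L$ with
bounded conjugate, so they are unbounded. We may therefore assume that
$P_{v_1}$ and $P_{v_2}$ are at a distance $d>2R$.

For $\gamma\in\G(q)$ write $\pr{v_i}{\gamma v_j}=\pr{v_i}{v_j}+qa$ with
$a\in\calO_L$. The conjugate of $qa$ has absolute value at most $6$, so
either $a=0$ or $|a|\geq q/6$. If $a=0$ and $i=j$, then
$\gamma v_i=v_i$, because the conjugate form is definite. So for a
large prime $q$, any two distinct hyperplanes in the $\G(q)$-orbits of
$P_{v_1}$ and $P_{v_2}$ are at distance at least $d$. In particular
$P_{v_1}$ and $P_{v_2}$ bound a common complementary region $D$.

Let $\Lambda$ be the stabilizer of $D$ in $\G(q)$. Then
$M=\Lambda\bs\overline D$ is a compact manifold with totally geodesic
boundary, and the boundary has a collar of width $R$. Let $\tilde\G$ be
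generated by $\Lambda$ and the reflections in the walls of $D$, and put
$\G=\tilde\G\cap G$. Then $\G\bs\bbH^n$ is the double of $M$. The
entries of $\G$ lie in $\calO_L[\frac13]$. The product of the
reflections in $v_1$ and $v_2$ has trace
$n-3+\frac43\pr{v_1}{v_2}^2$, which is not integral at $3$. So
$S=\{3\}$. Since $\Lambda$ is infinite and integral, the results of the
previous section apply.

\subsection{A band of spectrum}
For $t\in\bbR$ let $L^2_t$ be the space of $\tilde\G$-invariant
functions on $\bbH^n\times\calC$ such that
\[\Phi(z,av)=|a|^{-\rho+it}\Phi(z,v)\qquad(a\in L_3^\times),\]
with the $L^2$ norm over $\Lambda\bs(D\times\calC_0)$. Here $|a|$ is
the normalized absolute value, and dilation by $a$ scales the measure
of $\calC$ by $|a|^{2\rho}$. By the Mellin transform, the direct
integral of the $L^2_t$ over a period is an invariant subspace of the
space defining $\calS(\G)$. Let $\lambda(t)$ be the bottom of the
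spectrum of $\lap$ on $L^2_t$.

\begin{lem}\label{l:cont}
The function $\lambda(t)$ is continuous, and
$\sup_t\lambda(t)\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
Choose $\kappa\in C_c^\infty(\bbH^n)$ whose $\tilde\G$-translates add
up to one. With the maximum norm on $V_S$, put
\[\ell(z,v)=\sum_{\gamma\in\tilde\G}\kappa(\gamma z)\log\norm{\gamma v}.\]
This function is invariant, satisfies $\ell(z,av)=\ell(z,v)+\log|a|$,
and has bounded gradient in $z$. Multiplication by $e^{i(t'-t)\ell}$ is
an isometry from $L^2_t$ to $L^2_{t'}$. So $\sqrt{\lambda(t)}$ is
Lipschitz.

Let $r$ be the distance to $\partial D$. The function $\min(1,r)$ on
$D\times\calC_0$ vanishes on the walls, so it extends to an element of
$L^2_t$ of finite energy. Therefore
\[\lambda(t)\leq\int_0^1\cosh^{n-1}r\,dr\Big/\int_1^R\cosh^{n-1}r\,dr .
\qedhere\]
\end{proof}

\begin{lem}\label{l:ess}
If $R\geq3$, the essential spectrum of $\lap$ on $L^2_t$ lies in
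$[\frac12,\infty)$.
\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ be the sine and cosine of
$\frac{\pi}{2R}\min(r,R)$. Over $\Lambda\bs(D\times\calC_0)$ we have
\[\norm{\nabla\Phi}^2\geq\norm{\nabla(\alpha\Phi)}^2
+\norm{\nabla(\beta\Phi)}^2-\Big(\frac{\pi}{2R}\Big)^2\norm{\Phi}^2 .\]

The function $\beta\Phi$ is supported in the collar. On $[0,\infty)$
with weight $\cosh^{n-1}r$, the function $\cosh^{2-n}r$ is a positive
eigenfunction of the radial Laplacian. It has eigenvalue $n-2$ and
vanishing derivative at $0$. So
$\norm{\nabla(\beta\Phi)}^2\geq(n-2)\norm{\beta\Phi}^2$.

The function $\alpha\Phi$ vanishes on $\partial M$, so it extends by
zero to $\G(q)\bs(\bbH^n\times\calC_0)$. As a representation of
$\G(q)$, the space $L^2(\calC_0)$ is a sum of representations of
congruence quotients. Its invariant vectors form a finite dimensional
space, since the $3$-adic closure of $\G(q)$ is open (as in Lemma
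\ref{l:erg}) and so has finitely many orbits on $\calC_0$. If
$\alpha\Phi$ is orthogonal to these invariant functions, then
\eqref{e:BS} gives $\norm{\nabla(\alpha\Phi)}^2\geq\norm{\alpha\Phi}^2$.

Thus $\norm{\nabla\Phi}^2\geq\frac12\norm{\Phi}^2$ on a subspace of
finite codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}]
Let $0<\eta<\frac12$, and take $R\geq3$ so large that
$\lambda(t)\leq\eta$ for all $t$. Fix $t$ with $|3|^{it}\neq1$. By Lemma
\ref{l:ess} there is an eigenfunction $\Phi\in L^2_t$ with eigenvalue
$\lambda(t)$. Since $|\Phi|\in L^2_0$, we have
$\lambda(0)\leq\lambda(t)$. If equality held, $|\Phi|$ would be an
eigenfunction too. By Lemma \ref{l:phase} $\Phi$ would then have
constant argument, contrary to its homogeneity. So
$\lambda(0)<\lambda(t)$.

By continuity, $\calS(\G)$ contains $[\lambda(0),\lambda(t)]$. The
interior points of this interval have the form $s(n-1-s)$ with
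$n-1-\eta<s<n-1$, and such $s$ exceed $\rho+1$. By Proposition
\ref{p:cone}, the closure of $E(\G\bs G)$ contains the corresponding
interval of values $p_{s-1}=\frac{n-1}{n-s}$. It lies between
$\frac{n-1}{1+\eta}$ and $n-1$.
\end{proof}

\section{Proof of Theorem \ref{t:full}}
Let $n\geq6$ and keep the form $f$ of Section \ref{s:top}. Put
$\G_0=\G(3)$, which is torsion free, and $M_0=\G_0\bs\bbH^n$. Let
$Q\cong\bbH^{n-2}$ be the subspace $x_1=x_2=0$. Let $\tau\in\SO(f,L)$ be
the rotation of the $(x_1,x_2)$-plane $Q^\perp$ by $\frac{3+4i}{5}$. It
has infinite order.

We use two results of Bergeron, Haglund and Wise \cite{BHW} (see also
\cite{HW1,HW2}).
\begin{enumerate}
\item[(a)] Convex cocompact subgroups of $\G_0$ are separable. By
Scott's criterion \cite{Sc}, any compact subset of the corresponding
cover of $M_0$ therefore embeds in a finite cover.
\item[(b)] The subgroup of $\G_0$ acting trivially on $Q^\perp$ has a
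subgroup $\Lambda_0$ of finite index with the following property. The
closed manifold $Y_0=\Lambda_0\bs Q$ contains finitely many embedded
two-sided totally geodesic hypersurfaces, defined over $L$, whose dual
cube complex is $C$-special. Let $W$ be the right-angled Coxeter group
with one generator for each hypersurface, where two generators commute
if the hypersurfaces meet. Then recording the hypersurfaces crossed by a
loop embeds $\Lambda_0$ in $W$.
\end{enumerate}

\subsection{Cyclic covers with no common gap}
\begin{lem}\label{l:bands}
There are finite covers $Y_0,\ldots,Y_{m-1}$ of $Y_0$, and embedded
co-oriented totally geodesic hypersurfaces $Z_i\subset Y_i$ defined over
$L$ and possibly disconnected, with the following property. Let
$\varphi_i:\pi_1Y_i\to\bbZ$ be the intersection number with $Z_i$. Then
the spectra of the spaces $\ker\varphi_i\bs Q$ cover
$[0,\rho(\rho-2)]$.
\end{lem}
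\begin{proof}
Call a cover of $Y_0$ admissible if it is reached by a sequence of
connected double covers, each defined by the parity of the intersection
number with a hypersurface of the kind in the statement.

Repeatedly doubling the chamber of $W$ along a face gives a chain
$W=W_0\supset W_1\supset\cdots$ with trivial intersection, as in Agol's
proof of \cite[Theorem 2.2]{Ag}. An element of $W_j$ lies in $W_{j+1}$
when it crosses a certain $W_j$-orbit of walls an even number of times.
These walls all belong to the same generator of $W$. So in
$(\Lambda_0\cap W_j)\bs Q$ they correspond to a union of components of
the preimage of one of the hypersurfaces in (b). Hence all the covers
$(\Lambda_0\cap W_j)\bs Q$ are admissible.

Conjugates and finite intersections of admissible subgroups are
admissible, as one sees by pulling back the hypersurfaces. So there are
admissible regular covers of arbitrarily large injectivity radius. The
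spectrum of $Q$ begins at $(\rho-1)^2>\rho(\rho-2)$. By the limit
multiplicity theorem \cite{DW}, there is therefore a tower
$Y_m\to\cdots\to Y_0$ of such double covers in which $Y_m$ has fewer
than $2^m$ eigenvalues in $[0,\rho(\rho-2)]$. Let $Z_i$ be the
hypersurface defining $Y_{i+1}\to Y_i$.

The spectrum of $\ker\varphi_i\bs Q$ is the union over $\theta$ of the
spectra of $Y_i$ twisted by the characters
$\exp(\sqrt{-1}\,\theta\varphi_i)$. Suppose that some
$\lambda\in[0,\rho(\rho-2)]$ lies in none of them. Then $\lambda>0$, and
the number of twisted eigenvalues below $\lambda$ does not depend on
$\theta$. The spectrum of $Y_{i+1}$ is made up of the cases $\theta=0$
and $\theta=\pi$. So the number of eigenvalues below $\lambda$ doubles
at each step of the tower, and it is at least $2^m$ on $Y_m$. This is a
contradiction.
\end{proof}

\subsection{Twisting the normal bundle}
The next lemma is a standard kind of combination argument. Let $X$ be a
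connected space built from finitely many closed hyperbolic
$(n-1)$-manifolds $\Sigma$, and finitely many compact hyperbolic
manifolds $C$ with totally geodesic boundary (segments are allowed).
Each boundary component of each $C$ is attached isometrically to a
totally geodesic submanifold of some $\Sigma$. Suppose that $X\to M_0$
is a totally geodesic immersion on every piece, and that adjacent pieces
meet orthogonally. Let $a$ be a lower bound for the distances between
distinct lifts of attaching sets in the universal covers of the pieces
$C$. Let $b$ be such a bound for the pieces $\Sigma$.

\begin{lem}\label{l:comb}
If $\sinh\frac a2\sinh\frac b2\geq2$, then $X$ lifts to an embedding in
a finite cover of $M_0$.
\end{lem}
\begin{proof}
The universal cover $\tilde X$ is a tree of convex pieces. We show that
its developing map to $\bbH^n$ is a bi-Lipschitz embedding. Let $z,z'$
be joined by the chain of pieces $X_0,\ldots,X_j$. The case $j\leq1$ is
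clear from orthogonality. For $0<i<j$, let $[x_i,y_i]\subset X_i$ be the
common perpendicular from $X_{i-1}\cap X_i$ to $X_i\cap X_{i+1}$. Let
$\ell_i$ be its length and $B_i\subset\bbH^n$ its perpendicular
bisector.

The unit normal of $B_i$ pointing away from $x_i$ is
$x_i\sinh\frac{\ell_i}{2}+u_i\cosh\frac{\ell_i}{2}$, where $u_i$ is the
direction of the segment at $x_i$. The vector $u_i$ is orthogonal to
the linear span of $X_{i-1}$. The same holds at $y_i$, with $X_{i+1}$ in
place of $X_{i-1}$. Taking inner products, we see that the $B_i$ are
disjoint and separate $z$ from $z'$ in order, and that
\begin{align*}
\cosh d(B_i,B_{i+1})&=\sinh\tfrac{\ell_i}{2}\,\sinh\tfrac{\ell_{i+1}}{2}\,
\cosh d(y_i,x_{i+1})\geq2,\\
\sinh d(z,B_1)&=\sinh\tfrac{\ell_1}{2}\,\cosh d(z,x_1).
\end{align*}
There is a similar formula for $z'$. The distance $d(z,z')$ is at least
the sum of these distances. That sum is at least a fixed positive
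multiple of the length of the path $z,x_1,y_1,\ldots,y_{j-1},z'$ in
$\tilde X$.

So $\pi_1X$ is a convex cocompact subgroup of $\G_0$, and $X$ embeds in
$\pi_1X\bs\bbH^n$. Now apply (a).
\end{proof}

\begin{prop}\label{p:hol}
There is a closed orientable hyperbolic $n$-manifold in which every
$Y_i$ of Lemma \ref{l:bands} is embedded and totally geodesic, with
normal holonomy $\gamma\mapsto\tau^{\pm\varphi_i(\gamma)}$.
\end{prop}
\begin{proof}
Let $Z$ be a component of some $Z_i$. Let $P_Z$ be the hyperplane of
$\bbH^n$ meeting $Q$ orthogonally along a lift of $Z$. It is defined
over $L$ and preserved by $\tau$. The elements of
$\G_0\cap\tau^{-1}\G_0\tau$ preserving $P_Z$ and its sides act
cocompactly on $P_Z$. They include $\pi_1Z$, which commutes with $\tau$.
By (a) this group has a finite index subgroup $\Delta\supset\pi_1Z$ such
that $Z$ has an embedded tube of any prescribed width in
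$\Delta\bs P_Z$. Put
\[\Sigma_Z^+=\Delta\bs P_Z,\qquad
\Sigma_Z^-=\tau\Delta\tau^{-1}\bs P_Z .\]
Both immerse in $M_0$, and $\tau$ induces an isometry
$\Sigma_Z^+\to\Sigma_Z^-$ which is the identity on $Z$.

Cut each $Y_i$ along $Z_i$. For each component $Z$, attach
$\Sigma_Z^+$ to the copy of $Z$ on the positive side, and $\Sigma_Z^-$
to the other copy. Call the side of $\Sigma_Z^\pm$ on which $Y_i$ is
attached the inner side. Make the resulting space connected by adding
geodesic segments, each leaving two of the $\Sigma_Z^\pm$ orthogonally
on their inner sides.

Such segments exist in $M_0$ between any two co-oriented closed
immersed geodesic hypersurfaces. We fix them in $M_0$ before choosing
the groups $\Delta$, and this fixes $a$. The possible lifts of each
endpoint are $c$-dense in $\Sigma_Z^\pm$, with $c$ independent of
$\Delta$. So if the tubes are wide enough, we can place the endpoints
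inside the tubes, far from $Z$, far from each other, and at points of
large injectivity radius. Then $b$ is as large as we like. By Lemma
\ref{l:comb} the whole space embeds in a finite cover of $M_0$.

Cut this cover along all the $\Sigma_Z^\pm$. The pieces of the $Y_i$
and the inner copies of the $\Sigma_Z^\pm$ lie in one component. In it,
glue the inner copy of each $\Sigma_Z^+$ to that of $\Sigma_Z^-$ by
$\tau$. Then double along any boundary that remains. The result is
closed and hyperbolic, and it is orientable since $\tau\in G$. The pieces
of $Y_i$ close up to $Y_i$. The normal bundle of each piece is
trivialized by $Q^\perp$, and crossing $Z_i$ rotates it by $\tau$ or
$\tau^{-1}$ according to the direction of crossing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Let $\G$ be the fundamental group of this manifold, and let
$\rho<s\leq n-3$. Then $s(n-3-s)\in[0,\rho(\rho-2)]$, so it is in the
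spectrum of $\ker\varphi_i\bs Q$ for some $i$. Identify $Q$ with a lift
of $Y_i$. An element of $\G$ which preserves three lines in $Q^\perp$
acts on $Q^\perp$ by $\pm1$. It then lies in $\pi_1Y_i$, and in fact in
$\ker\varphi_i$, because $\tau$ has infinite order. So all but
countably many hyperplanes $P\supset Q$ have $\G_P=\ker\varphi_i$.

Let $r$ be the signed distance to $Q$ in such a $P$. For a function
$\psi$ on $\ker\varphi_i\bs Q$ we have
\[\big(\lap_P-s(n-2-s)\big)\frac{\psi}{\cosh^sr}
=\frac{\big(\lap_Q-s(n-3-s)\big)\psi}{\cosh^{s+2}r}.\]
The volume element is $\cosh^{n-2}r\,dr$ times that of $Q$, and
$2s>n-2$. So approximate eigenfunctions on $\ker\varphi_i\bs Q$ give
approximate eigenfunctions on $\G_P\bs P$, and $s(n-2-s)$ is in the
spectrum of the latter. By Theorem \ref{t:transfer}, $p_s$ is in the
closure of $E(\G\bs G)$. These values fill $(2,\frac{n-1}{2}]$.
\end{proof}

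\appendix
\section{An estimate for spherical harmonics}\label{s:app}
We prove \eqref{e:binom} for $k\geq1$, $0\leq l\leq k$ and
$0\leq x\leq1$. Implied constants depend only on $n$.

Write points of $\bbR^n=\bbR\partial_r\oplus\bbR^{n-1}$ as
$X=(X_0,X')$. We use the rotation invariant inner product on polynomials
for which the monomials are orthogonal and
$\norm{X^\alpha}^2=\alpha!$. For $q$ homogeneous of degree $k$ it
satisfies $\pr{q}{(\bar\zeta\cdot X)^k}=k!\,q(\zeta)$. Harmonic
polynomials are orthogonal to the multiples of $|X|^2$.

Let $u,u'$ be independent uniform unit vectors in
$\omega^\perp\subset\bbR^{n-1}$, and put
\begin{gather*}
b_l(x)=\mathbb E\,(x+u\cdot u')^l,\\
Y_l=\mathbb E\,((\omega+iu)\cdot X')^l,\qquad
Z=\mathbb E\,((w+iu)\cdot X)^k .
\end{gather*}
Then $\norm{Y_l}^2=l!\,b_l(1)$ and $\norm{Z}^2=k!\,b_k(1)$, and
$Z_k=Z/\norm{Z}$.

Put $j=k-l$ and $a=l+\frac{n-2}{2}$. The polynomial $Z$ is fixed by the
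stabilizer of $\omega$ in $\SO(n-1)$. So its $l$-th component is a
multiple of the harmonic polynomial
\[q_l=\frac{j!}{2^j(a)_j}\,|X|^j\,C_j^a(X_0/|X|)\,Y_l(X'),\]
where $C_j^a$ is the Gegenbauer polynomial. We have
$q_l\equiv X_0^jY_l$ modulo $|X|^2$, and $C_j^a(1)=(2a)_j/j!$. Since
$w-iu$ is a null vector, it follows that
\begin{align*}
\norm{q_l}^2&=\pr{q_l}{X_0^jY_l}
=\frac{(2a)_j}{2^j(a)_j}\,j!\,l!\,b_l(1),\\
\pr{q_l}{Z}&=k!\,\mathbb E\,q_l(w-iu)=k!\,(1-x^2)^{j/2}\,b_l(x).
\end{align*}
Therefore
\begin{equation}\label{e:exact}
d_{k,l}(x)^2=\binom kl\frac{2^j(a)_j}{(2a)_j}\cdot
\frac{(1-x^2)^j\,b_l(x)^2}{b_k(1)\,b_l(1)} .
\end{equation}

Let $\mu=\frac{n-3}{2}$. The variable $t=u\cdot u'$ has density
proportional to $(1-t^2)^{\mu-1}$ on $[-1,1]$. Using
$\frac{x+|t|}{1+x}\leq\frac{1+|t|}{2}$, we get
\[b_l(1)\asymp2^l(1+l)^{-\mu},\qquad |b_l(x)|\ll(1+x)^l(1+l)^{-\mu}.\]
The duplication formula for the gamma function gives
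\[\frac{(a)_j}{(2a)_j}\asymp
4^l\,\frac{\Gamma(l+\mu+1)\,\Gamma(k+\mu+\frac12)}{\Gamma(k+l+2\mu+1)}
\asymp4^{l-k}\,\frac{(1+l)^{\mu}}{k^{\mu}}\,
\frac{l!\,(2k)!}{k!\,(k+l)!}.\]
Substituting in \eqref{e:exact}, we obtain
\[d_{k,l}(x)^2\ll4^{-k}\binom{2k}{k+l}(1-x^2)^{k-l}(1+x)^{2l},\]
which is \eqref{e:binom}. For $l=0$ we have $b_0=1$, and every estimate
above is two-sided.

\end{document}
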